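\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\TV}{\operatorname{TV}}
\newcommand{\hel}{\operatorname{hel}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Stop}{\mathsf{stop}}
\newcommand{\Go}{\mathsf{go}}
\newcommand{\End}{\mathsf{end}}

\title{Minimax Optimal Imitation Learning in Total Variation\\ under Misspecification and Unknown Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax error of offline imitation learning, measured in total variation between trajectory distributions, when the policy class is misspecified and the dynamics are unknown. Suppose that the horizon is $H$ and that the best of $N$ candidate policies is within distance $\eta$ of the expert. We first show that error $O(\eta)$ is unattainable. Every learner incurs error of order $\eta\min\{H,\log(e/\eta)\}$, even with two candidates and deterministic transitions. We then construct a selection rule whose error from $n$ demonstrations is of order $\eta\min\{H,\log(e/\eta)\}+\sqrt{\log N/n}$, and prove that this is the minimax rate. The best horizon-free bound previously available had $\sqrt\eta$ in place of the first term. The rule has no tuning parameters and tolerates corrupted demonstrations at the optimal rate. It extends the conditional Yatracos procedure of Li, Neykov and Balakrishnan from one step to many, by normalizing each step with the square function of a martingale.
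\end{abstract}

\section{Introduction}

In imitation learning one seeks a policy that reproduces the behavior of an expert, given recorded demonstrations. Typically the expert lies outside the policy class, and the learner can neither model the environment nor try out policies in it. A long-standing concern is that small modeling errors then grow with the length of the episode \cite{RB}. Rohatgi et al.\ \cite{Rohatgi} asked whether such amplification is information-theoretically necessary, and showed that in Hellinger distance it is not. Performance, however, is governed by total variation, and passing from one distance to the other can turn a misspecification $\eta$ into an error $\sqrt\eta$. To our knowledge the question has remained open in total variation. We settle it here up to universal constants.

The problem is as follows. A trajectory is a sequence $\omega=(s_1,a_1,\dots,s_H,a_H)$ of states and actions, and $x_t=(s_1,a_1,\dots,s_t)$ is the history at step $t$. A policy $\pi$ draws $a_t$ from a density $\pi_t(\cdot\mid x_t)$. An environment $M$ draws $s_1$, and draws each $s_{t+1}$ given $(x_t,a_t)$. Together they define a law $P^\pi$ on trajectories. The learner knows a class $\Pi$ of $N$ policies and observes $n$ independent trajectories from $P^\star=P^{\pi^\star}$. Both the expert $\pi^\star$ and the environment $M$ are unknown. The loss of a policy $\hat\pi$ is
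\begin{equation}\label{eq:loss}
\TV(P^{\hat\pi},P^\star)=\sup_{0\le f\le1}\Big\{\int f\,dP^\star-\int f\,dP^{\hat\pi}\Big\}.
\end{equation}
This is exactly the largest amount of reward that $\hat\pi$ can lose against the expert, over all tasks whose total reward $f(\omega)$ lies in $[0,1]$. The benchmark is
\[
\opt=\min_{\pi\in\Pi}\TV(P^\pi,P^\star),
\]
and we want guarantees that do not depend on the size of the state space.

For $H=1$ this is conditional density estimation with an unknown covariate law, and Li, Neykov and Balakrishnan \cite{LNB} obtain the error $3\,\opt+O(\sqrt{\log N/n})$. Their idea has two parts. The unknown marginal cancels when two candidates are compared. Moreover, the mass that a candidate gives to a comparison set can be estimated by integrating over the response at the observed covariates. For $H\ge2$ the cancellation survives, but the second part fails, because the states that a candidate would visit are not the ones observed. We show how to repair it, and what the repair must cost.

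\subsection{Relevant Literature}

When the candidate laws are fully known, the minimum distance estimate of Yatracos \cite{Yatracos,DL} has approximation factor $3$ in total variation, and factor $2$ is attainable with improper output \cite{BKM,BBEKM}. The conditional version \cite{LNB} is our starting point. Li, Han and Jun \cite{LHJ} prove an analogue for misspecified regression. Espinosa-Dice et al.\ \cite{ED} use a Scheff\'e tournament for misspecified imitation. Its comparisons involve the occupancy measures of the candidates, which depend on the dynamics.

With unknown dynamics, the tabular problem was studied by Rajaraman et al.\ \cite{Raj}. Foster, Block and Misra \cite{FBM} showed that maximum likelihood is horizon-free for well-specified classes. The closest work to ours is \cite{Rohatgi}. There the $\rho$-estimator \cite{BBS} is shown to satisfy a Hellinger oracle inequality with a universal factor, which yields
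\begin{equation}\label{eq:old}
\TV(P^{\hat\pi},P^\star)\lesssim \min_{\pi\in\Pi}\hel(P^\pi,P^\star)+\sqrt{\frac{\log(N/\delta)}n}\lesssim\sqrt{\opt}+\sqrt{\frac{\log(N/\delta)}n}
\end{equation}
with probability $1-\delta$. The same paper proves a factor $\Omega(H)$ for next-token objectives, which is a barrier for a family of algorithms. Later oracle inequalities concern the forward \cite{XYZ} and reverse \cite{LWZ} Kullback--Leibler divergences, under boundedness or moment conditions. Other recent work compares offline and online learning for misspecified contextual bandits \cite{Zhang} and for noisy experts \cite{Sriraman}.

We borrow several techniques. Antisymmetric tests for total variation appear in \cite{Baraud}. Dividing martingale increments by the running square function is a classical device in proofs of Davis' inequality \cite{Davis,Garsia}; see \cite{BS} for pathwise versions. The exponential supermartingale that we use is standard \cite{Howard}, and our choice of scale follows Lepski \cite{Lepski}. Our lower bound combines the absence of replicates, used as in the impossibility theorem of \cite{LNB}, with the double-or-nothing example showing that martingale transforms \cite{Burkholder} are unbounded on $L_1$.

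\subsection{Summary of Results}

The cost of misspecification is described by the function
\[
\psi_H(\eta)=\eta\,\min\{H,\log(e/\eta)\},\quad 0<\eta\le1,\qquad \psi_H(0)=0 .
\]
It is concave and nondecreasing, and $\eta\le\psi_H(\eta)\le1$.

We first prove that every learner has error at least $\psi_H(\eta)/500$ on some instance with $\opt\le\eta$, whatever the sample size (Theorem~\ref{thm:imp}). We then give an estimator that matches this bound (Theorem~\ref{thm:up}). For $N\ge2$ and $\eta\le1/2$, the minimax risk over instances with $\opt\le\eta$ is therefore of order
\[
\min\Big\{1,\ \psi_H(\eta)+\sqrt{\frac{\log N}{n}}\Big\}
\]
(Theorem~\ref{thm:minimax}). So errors do compound linearly in the horizon, for every algorithm, but the compounding stops after about $\log(1/\eta)$ steps. Our estimator also satisfies the first inequality of \eqref{eq:old}, so up to constants its guarantee is never weaker than that one.

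\subsection{Notation}

State and action spaces are arbitrary measurable spaces. Policies have jointly measurable densities with respect to a $\sigma$-finite measure $\nu$ on the actions. We write $\TV(P,Q)=\sup_A|P(A)-Q(A)|$ and $\hel^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$, so that $\TV\le\hel\le\sqrt{2\TV}$. Logarithms are natural unless a base is shown, and $[m]=\{1,\dots,m\}$. The symbols $\lesssim$ and $\asymp$ hide universal constants. A \emph{learner} is a possibly randomized map from demonstrations to policies. Its output may depend on the whole history and need not lie in $\Pi$.

\section{Impossibility}

An unknown initial distribution costs nothing in the approximation factor \cite{LNB}. Our first result shows that unknown transitions do have a cost. For rewards $f_t(s,a)$, let $J(\pi)$ be the expectation of $\sum_tf_t(s_t,a_t)$ under $P^\pi$.

\begin{theorem}[No Constant Approximation Factor]\label{thm:imp}
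Let $H,n\ge1$ and $0<\eta\le1/2$. There are a finite state space, two actions, and a class $\Pi$ of two Markov policies with the following property. For every learner there exist
\begin{itemize}
\item[i.] a Markov environment with uniform initial state in a known set and deterministic transitions,
\item[ii.] a Markov expert $\pi^\star$ with $\opt\le\eta$, and
\item[iii.] rewards whose sum along every feasible trajectory lies in $\{0,1\}$,
\end{itemize}
such that
\[
\E\,\TV(P^{\hat\pi},P^\star)\ \ge\ \E\big[J(\pi^\star)-J(\hat\pi)\big]\ \ge\ \frac{\psi_H(\eta)}{500}.
\]
\end{theorem}

\noindent\textbf{Remarks:}
\begin{enumerate}
\item Suppose a learner guarantees expected loss $C\,\opt+\varepsilon_n$, with $\varepsilon_n\to0$ independently of the state space. Taking $\eta\le e^{1-H}$ and $n\to\infty$ gives $C\ge H/500$. In Hellinger distance, by contrast, a universal factor is possible \cite{Rohatgi}.
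\item Two kinds of side information restore a constant factor. If the learner can run policies in the environment, it can estimate the masses of the Yatracos sets and obtain factor $3$. If it is told the expert's action probabilities along the demonstrations, it can estimate
$\TV(P^\pi,P^\star)=\int(1-\prod_t\pi_t/\pi^\star_t)_+\,dP^\star$ directly and obtain factor $1$.
\end{enumerate}

The complete proof is in Section~\ref{sec:pf-imp}. Its outline is as follows.

\begin{proof}[Proof Sketch]
Let the agent and the environment take turns ending the episode, each with probability $1/2$, for $L\asymp\min\{H,\log(e/\eta)\}$ steps. Move mass of order $\eta$ to the longest trajectory. The resulting law is generated exactly by a second policy in a second environment. Step $t$ is reached with probability about $4^{-t}$, and there the two policies differ by about $\eta4^t$. Each step therefore adds order $\eta$ to their distance within either environment. To make the first explanation a valid instance, we hide the moved mass in an $\eta$-fraction of a large set of initial states. No initial state is seen twice, so the two explanations cannot be distinguished.
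\end{proof}

\section{Upper Bound}

We first build a test between two policies and then use it to select from $\Pi$.

\subsection{A Martingale Test for Two Policies}

Fix policies $p,q$ and a trajectory. Abbreviate $p_t(a)=p_t(a\mid x_t)$ and $q_t(a)=q_t(a\mid x_t)$, and let
\[
u_t=\prod_{k\le t}p_k(a_k),\qquad v_t=\prod_{k\le t}q_k(a_k),\qquad u_0=v_0=1 .
\]
Starting from $\theta_0=0$, define
\[
r_t(a)=\frac{u_{t-1}p_t(a)+v_{t-1}q_t(a)}{u_{t-1}+v_{t-1}},\qquad
d_t(a)=\frac{v_{t-1}q_t(a)-u_{t-1}p_t(a)}{v_{t-1}q_t(a)+u_{t-1}p_t(a)}-\theta_{t-1},
\]
and put $d_t=d_t(a_t)$ and $\theta_t=\theta_{t-1}+d_t$. If a denominator vanishes, the corresponding $r_t(a)$ or $d_t(a)$ is set to zero. Under a uniform prior on $\{p,q\}$, $r_t$ is the predictive density of the next action, and $\theta_t=(v_t-u_t)/(v_t+u_t)$ is the difference of the two posterior probabilities. None of these quantities involves the environment.

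\begin{definition}[Test Statistic]\label{def:T}
For $0<\lambda\le1/2$, let $S_t=(\lambda^2+\sum_{k\le t}d_k^2)^{1/2}$ and
\[
\phi_t(a)=\frac{d_t(a)}{\sqrt{S_{t-1}^2+d_t(a)^2}},\qquad
W_t=\sum_{k\le t}\Big(\phi_k(a_k)-\int\phi_k(a)r_k(a)\,d\nu(a)\Big).
\]
Let $\tau$ be the first $t$ with $|W_t|\ge4\log(1/\lambda)$, or $\tau=H$ if there is none. Define $T^\lambda_{pq}(\omega)=W_\tau$.
\end{definition}

When $H=1$ and $\lambda\downarrow0$, the function $\phi_1$ becomes the sign of $q_1-p_1$. We then recover a symmetrized form of the statistic of \cite{LNB}: a Yatracos indicator, centered by integrating over the action at the observed state. For larger $H$, the normalization by $S_t$ keeps the sum from growing with the horizon.

Exchanging $p$ and $q$ changes the sign of every $d_t(a)$, and the increments of $W$ are bounded by $2$. Hence, on every trajectory,
\begin{equation}\label{eq:b}
T^\lambda_{qp}=-T^\lambda_{pq},\qquad |T^\lambda_{pq}|\le b_\lambda:=\min\{2H,\ 4\log(1/\lambda)+2\}\le 3/\lambda .
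\end{equation}
The next lemma is the main step. It says that this one statistic detects total variation distance in every environment.

\begin{lemma}[Properties of the Test]\label{lem:test}
For all $p,q,\lambda$ and every environment, there is $\Gamma=\Gamma^\lambda_{pq}\ge0$ such that $T=T^\lambda_{pq}$ satisfies
\[
\text{\rm(i)}\ \ \E_{P^q}T=\Gamma=-\E_{P^p}T,\qquad
\text{\rm(ii)}\ \ \E_{P^p}T^2\le\frac{2\Gamma}{\lambda},\qquad
\text{\rm(iii)}\ \ \TV(P^p,P^q)\le4\Gamma+5\lambda .
\]
\end{lemma}

\subsection{The Selection Rule}

Let $\hat T^\lambda_{pq}$ be the average of $T^\lambda_{pq}$ over the demonstrations, and let $\Lambda=\{2^{-k}:k\ge1,\ 2^{-k}\ge n^{-1/2}\}$. For $\lambda\in\Lambda$, call $p\in\Pi$ \emph{$\lambda$-acceptable} if
\[
\hat T^{\lambda'}_{pq}\le\lambda'\qquad\text{for all }q\in\Pi\text{ and all }\lambda'\in\Lambda\text{ with }\lambda'\ge\lambda .
\]
Let $\lambda(p)$ be the smallest such $\lambda$, or $1$ if there is none. Our estimator is
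\begin{equation}\label{eq:est}
\hat\pi\in\operatorname*{arg\,min}_{p\in\Pi}\lambda(p),
\end{equation}
with ties broken by a fixed order. We analyze it in a more general model, in which $P^\star$ need not be generated by a policy and the sample may be corrupted.

\begin{theorem}[Upper Bound]\label{thm:up}
Fix an environment, any law $P^\star$ on trajectories, and $\kappa\in[0,1]$. Suppose that $n$ independent trajectories are drawn from $P^\star$, after which an adversary replaces at most $\kappa n$ of them. Let $\opt_{\hel}=\min_{\pi\in\Pi}\hel(P^\pi,P^\star)$. For every $\delta\in(0,1)$, with probability at least $1-\delta$, the estimator \eqref{eq:est} satisfies
\[
\TV(P^{\hat\pi},P^\star)\le C\left(\min\{\psi_H(\opt),\opt_{\hel}\}+\psi_H(\kappa)+\sqrt{\frac{\log(2N/\delta)}{n}}\right),
\]
where $C$ is a universal constant. One may take $C=2500$.
\end{theorem}

\noindent\textbf{Remarks:}
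\begin{enumerate}
\item The estimator does not use $\opt$, $\kappa$ or $\delta$. Integrating over $\delta$ therefore gives the same bound in expectation, with $\log(2N)$ in place of $\log(2N/\delta)$ and a larger constant.
\item The term $\sqrt{\opt}$ in \eqref{eq:old} cannot be removed by a better analysis. Take $H=1$, one state, three actions, and
\[
P^\star=(\tfrac12,\tfrac12,0),\qquad p=(\tfrac{1-\eta}2,\tfrac{1-\eta}2,\eta),\qquad q=(\tfrac12+c\sqrt\eta,\tfrac12-c\sqrt\eta,0).
\]
Then $\hel^2(p,P^\star)\ge\eta$ and $\hel^2(q,P^\star)\le4c^2\eta$. Any selection rule with approximation factor $A$ for $\hel^2$ must choose $q$ when $4Ac^2<1$ and $n$ is large. Its loss is then $c\sqrt\eta$, although $\opt\le\eta$.
\item With a finite action set $\mathcal A$, computing \eqref{eq:est} takes $O(N^2nH|\mathcal A|\log n)$ arithmetic operations and policy evaluations.
\end{enumerate}

\section{Minimax Lower Bound}

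Define the minimax risk
\[
\mathcal R(n,N,H,\eta)=\sup_{\Pi}\ \inf_{\hat\pi}\ \sup_{(M,\pi^\star):\ \opt\le\eta}\ \E\,\TV(P^{\hat\pi},P^\star).
\]
The first supremum is over all state spaces, action spaces and classes of at most $N$ policies of horizon $H$. The infimum is over all learners.

\begin{theorem}[Minimax Rate]\label{thm:minimax}
For all $n,H\ge1$, $N\ge2$ and $0\le\eta\le1/2$,
\[
\mathcal R(n,N,H,\eta)\asymp\min\Big\{1,\ \eta\min\{H,\log(e/\eta)\}+\sqrt{\frac{\log N}{n}}\Big\}.
\]
\end{theorem}

\noindent\textbf{Remarks:}
\begin{enumerate}
\item The upper bound is attained by a member of $\Pi$, in arbitrary history-dependent environments. The lower bound holds for arbitrary output, in finite Markov environments. Neither improper learning nor the Markov property changes the rate.
\item The horizon enters only through misspecification. The sampling term is the same as for $H=1$, with no additional logarithm.
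\end{enumerate}

\section{Examples}

Our first example is a well-specified problem with contaminated data. Here the lower bound needs only two states.

\begin{corollary}[Huber Contamination]\label{cor:huber}
Let $\pi^\star\in\Pi$ and $0<\alpha\le1/4$. Suppose the demonstrations are independent with law $(1-\alpha)P^{\pi^\star}+\alpha Q$, where $Q$ is arbitrary. Then \eqref{eq:est} satisfies
\[
\E\,\TV(P^{\hat\pi},P^{\pi^\star})\lesssim\psi_H(\alpha)+\sqrt{\log(2N)/n}.
\]
Conversely, with two states, two actions and $N=2$, every learner has worst-case expected loss at least $\psi_H(\alpha)/320$, for every $n$.
\end{corollary}

The second example is an infinite class.

\begin{corollary}[Softmax Policies]\label{cor:soft}
Let the action set be finite, and let $\pi_{\beta,t}(a\mid x)\propto\exp\langle\beta,\varphi_t(x,a)\rangle$, where $\|\varphi_t\|_2\le1$ and $\beta\in\mathbb R^d$ satisfies $\|\beta\|_2\le B$. Put $\eta=\min_\beta\TV(P^{\pi_\beta},P^\star)$. Applied to a suitable finite subclass, \eqref{eq:est} satisfies
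\[
\E\,\TV(P^{\hat\pi},P^\star)\lesssim\psi_H(\eta)+\sqrt{\frac{d\log(2+BHn)}{n}} .
\]
\end{corollary}

Both corollaries are proved in Appendix~\ref{app:ex}.

\section{Proofs}

This section proves the three theorems and Lemma~\ref{lem:test}. Two elementary calculations are left to Appendix~\ref{app:tech}.

\subsection{Proof of Theorem~\ref{thm:imp}}\label{sec:pf-imp}

Let $\alpha=\eta/2$ and $L=\min\{H,\lfloor\log_4(1/\alpha)\rfloor\}$. We have $\lfloor y\rfloor\ge y/2$ for $y\ge1$, and $\log(e/\eta)\le\frac54\log(2/\eta)$. Hence
\begin{equation}\label{eq:L}
L\ge1,\qquad\alpha\le4^{-L},\qquad\alpha L\ge\psi_H(\eta)/8 .
\end{equation}

\paragraph{Two stopping problems.}
An agent has a stopping time $U\in[L]\cup\{\infty\}$, and the environment has an independent deadline $K\in[L]$. The \emph{outcome} is $\Stop_t$ if $U=t\le K$, and $\End_t$ if $K=t<U$. We describe the laws of $U$ and $K$ by their hazards $y_t=\Pr(U=t\mid U\ge t)$ and $e_t=\Pr(K=t\mid K\ge t)$. Put $w_t=4^{1-t}$ and $\bar w_t=(1-\alpha)w_t+\alpha$, and define
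\begin{align*}
y^{(1)}_t&=\tfrac12,& y^{(2)}_t&=\frac{(1-\alpha)w_t}{2\bar w_t}&&(t\le L),\\
e^{(1)}_t&=\tfrac12,& e^{(2)}_t&=\frac{(1-\alpha)w_t}{2(1-\alpha)w_t+4\alpha}&&(t<L),
\end{align*}
with $e_L^{(1)}=e_L^{(2)}=1$. Let $\mu_j$ be the law of $U$ with hazards $y^{(j)}$. Let $O_j(\mu)$ be the law of the outcome when $U\sim\mu$ and $K$ has hazards $e^{(j)}$.

\begin{lemma}\label{lem:stop}
\begin{enumerate}
\item $O_2(\mu_2)=(1-\alpha)\,O_1(\mu_1)+\alpha\,\delta_{\End_L}$.
\item For every law $\mu$, the distances $\Delta_j=\TV(O_j(\mu),O_j(\mu_j))$ satisfy $\Delta_1+\Delta_2\ge\alpha L/20$.
\end{enumerate}
\end{lemma}

\paragraph{The instances.}
Let $m=\lceil3000(n^2+2/\eta)/\eta\rceil$. The states are $[m]\cup\{\dagger\}$, the actions are $\Stop$ and $\Go$, and $s_1$ is uniform on $[m]$. The state $\dagger$ is absorbing. Each $i\in[m]$ has a deadline $K_i\in[L]$. At step $t$ in state $i$, the next state is $i$ if the action is $\Go$ and $t<K_i$, and is $\dagger$ otherwise.

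Let $\Pi=\{p^{(1)},p^{(2)}\}$, where $p^{(j)}$ stops with probability $y_t^{(j)}$ at step $t\le L$ in every state of $[m]$. These policies, and the experts below, play $\Stop$ in all other situations. A demonstration is thus determined by its initial state and its outcome.

We define two random instances. In each, the states of $[m]$ are labeled independently.
\begin{itemize}
\item \emph{Scenario 1.} With probability $1-\alpha$ a state is \emph{ordinary}: its deadline has hazards $e^{(1)}$, and the expert follows $p^{(1)}$ there. Otherwise it is \emph{exceptional}: its deadline is $L$, and the expert always plays $\Go$ there.
\item \emph{Scenario 2.} Every state is ordinary, its deadline has hazards $e^{(2)}$, and the expert is $p^{(2)}$.
\end{itemize}
In Scenario 2 we have $\opt=0$. In Scenario 1, $\opt$ is at most the fraction of exceptional states. By Chebyshev's inequality this fraction exceeds $\eta=2\alpha$ with probability at most $1/(m\alpha)$.

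\paragraph{Indistinguishability.}
Let $I_1,\dots,I_n$ be the initial states of the demonstrations, and let $I_0$ be the initial state of a fresh episode run with $\hat\pi$. Let $E$ be the event that $I_0,\dots,I_n$ are distinct. Then $\Pr(E^c)\le n^2/m$.

Condition on distinct values of $I_0,\dots,I_n$. The labels of these states are independent. By the first part of Lemma~\ref{lem:stop}, the $n$ observed outcomes are independent with law $O_2(\mu_2)$ in both scenarios. They are also independent of the label of $I_0$.

Run $\hat\pi$ along the history $(I_0,\Go,I_0,\Go,\dots)$, and let $U$ be the first step $t\le L$ at which it plays $\Stop$, with $U=\infty$ if there is none. The outcome of the fresh episode is the outcome defined by $U$ and $K_{I_0}$. By the preceding paragraph, given $E$, the variable $U$ has the same law $\mu$ in both scenarios and is independent of the label of $I_0$.

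\paragraph{The rewards.}
By the second part of Lemma~\ref{lem:stop}, there are $j\in\{1,2\}$ and a set $F$ of outcomes with
\[
O_j(\mu_j)(F)-O_j(\mu)(F)\ge\alpha L/40 .
\]
We work in Scenario $j$. In an ordinary state $i$ set
\[
f_t(i,\Stop)=\mathbf 1\{\Stop_t\in F\},\qquad f_t(i,\Go)=\mathbf 1\{K_i=t,\ \End_t\in F\},
\]
and let all other rewards be zero. The total reward is $1$ if the initial state is ordinary and the outcome lies in $F$, and is $0$ otherwise.

Let $\gamma\ge3/4$ be the probability that a state is ordinary. Averaged over the labels, the expert's value is $\gamma\,O_j(\mu_j)(F)$, and the learner's expected value is at most $\gamma\,O_j(\mu)(F)+n^2/m$. The average gap is thus at least $3\alpha L/160-n^2/m$. The gap never exceeds $1$, so labelings with $\opt>\eta$ contribute at most $1/(m\alpha)$ to this average. By \eqref{eq:L} and the choice of $m$, some labeling with $\opt\le\eta$ has
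\[
\E[J(\pi^\star)-J(\hat\pi)]\ge\frac{3\alpha L}{160}-\frac{n^2+2/\eta}{m}\ge\frac{3\psi_H(\eta)}{1280}-\frac{\eta}{3000}\ge\frac{\psi_H(\eta)}{500}.
\]
The other inequality in the theorem follows from \eqref{eq:loss}. \qed

\subsection{Proof of Lemma~\ref{lem:test}}

Let $R=(P^p+P^q)/2$. In this proof $\E$ denotes expectation under $R$. Let $\cF_{t-1}=\sigma(x_t)$ for $t\le H$, and let $\cF_H$ be generated by the whole trajectory.

The laws $P^p$ and $P^q$ have densities $u_H$ and $v_H$ with respect to the measure formed from the kernels of $M$ and from $\nu$. Consequently, $R$-almost surely, $u_t+v_t>0$ for all $t$, and
\[
\frac{dP^q}{dR}=1+\theta_H,\qquad\frac{dP^p}{dR}=1-\theta_H,\qquad\text{so that}\qquad\TV(P^p,P^q)=\E|\theta_H| .
\]
The product $\prod_tr_t(a_t)$ telescopes to $(u_H+v_H)/2$. Hence, under $R$, the conditional density of $a_t$ given $\cF_{t-1}$ is $r_t$. It follows that
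\[
\E[\theta_t\mid\cF_{t-1}]=\int\frac{v_{t-1}q_t(a)-u_{t-1}p_t(a)}{u_{t-1}+v_{t-1}}\,d\nu(a)=\theta_{t-1}.
\]
Write $\phi_t=\phi_t(a_t)=d_t/S_t$ and $\bar\phi_t=\E[\phi_t\mid\cF_{t-1}]$. Then $W_t=\sum_{k\le t}(\phi_k-\bar\phi_k)$. Thus $\theta$ and $W$ are bounded $R$-martingales starting at zero, with $|\theta_t|\le1$, and $\tau$ is a stopping time. Define
\[
\Gamma=\E\sum_{t\le\tau}\frac{d_t^2}{S_t}.
\]

\paragraph{Proof of Claim (i):}
Optional stopping gives $\E W_\tau=0$. Together with the orthogonality of martingale increments, it also gives
\[
\E[\theta_HW_\tau]=\E[\theta_\tau W_\tau]=\E\sum_{t\le\tau}d_t(\phi_t-\bar\phi_t)=\E\sum_{t\le\tau}d_t\phi_t=\Gamma .
\]
In the third equality we used that $\mathbf 1\{t\le\tau\}\bar\phi_t$ is $\cF_{t-1}$-measurable. Therefore $\E[(1\pm\theta_H)W_\tau]=\pm\Gamma$, which is the claim.

\paragraph{Proof of Claim (ii):}
Since $P^p\le2R$ and $S_t\ge\lambda$,
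\[
\E_{P^p}T^2\le2\,\E\sum_{t\le\tau}(\phi_t-\bar\phi_t)^2\le2\,\E\sum_{t\le\tau}\phi_t^2\le\frac{2\Gamma}\lambda .
\]

\paragraph{Proof of Claim (iii):}
We have $|\theta_H|\le|\theta_\tau|+\mathbf 1\{\tau<H\}$, and we bound the two terms in turn. For the first we use a pathwise form of Davis' inequality.

\begin{lemma}\label{lem:path}
Let $g_t=(\theta_t^2+S_t^2)^{1/2}$. Then $g_t-g_{t-1}\le(\theta_{t-1}/g_{t-1})\,d_t+4d_t^2/S_t$.
\end{lemma}

The first term on the right is a martingale increment, and $g_0=\lambda$. Summing over $t\le\tau$ and taking expectations yields
\begin{equation}\label{eq:davis}
\E|\theta_\tau|\le\E g_\tau\le\lambda+4\Gamma .
\end{equation}

It remains to show that $R(\tau<H)\le4\lambda$. For $|y|\le1/2$ we have $e^{y-y^2}\le1+y$. Taking $y=\pm\phi_t/2$ gives
\[
\E\big[e^{\pm\phi_t/2-\phi_t^2/4}\mid\cF_{t-1}\big]\le1\pm\bar\phi_t/2\le e^{\pm\bar\phi_t/2}.
\]
Hence $Z^\pm_t=\exp\big(\pm W_t/2-\frac14\sum_{k\le t}\phi_k^2\big)$ are nonnegative supermartingales starting at $1$. By Ville's maximal inequality, each of them reaches $1/\lambda$ with probability at most $\lambda$.

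Next, $\phi_k^2=1-S_{k-1}^2/S_k^2\le\log(S_k^2/S_{k-1}^2)$, so $\sum_{k\le H}\phi_k^2\le\log(S_H^2/\lambda^2)$. Also $\E S_H^2=\lambda^2+\E\theta_H^2\le2$. By Markov's inequality, outside an event of probability $2\lambda$ we have $S_H^2\le1/\lambda$, and then
\[
\sum_{k\le H}\phi_k^2\le3\log(1/\lambda).
\]
If this bound holds and $\tau<H$, then $|W_\tau|\ge4\log(1/\lambda)$, and one of $Z_\tau^\pm$ is at least $\exp\{(2-\frac34)\log(1/\lambda)\}\ge1/\lambda$. Thus $R(\tau<H)\le2\lambda+2\lambda$. Combining this with \eqref{eq:davis} gives $\E|\theta_H|\le4\Gamma+5\lambda$. \qed

\subsection{Proof of Theorem~\ref{thm:up}}

Set
\[
\lambda_0=\max\Big\{\min\{32\psi_H(\opt),\,8\,\opt_{\hel}\},\ \ 16\psi_H(\kappa),\ \ 12\sqrt{\log(2N/\delta)/n}\Big\}.
\]
We show that the loss is at most $76\lambda_0$ with probability at least $1-\delta$. This suffices, since $76\cdot32\le2500$. We may assume that $\lambda_0\le1/2$. Since $\lambda_0\ge n^{-1/2}$, there is then $\lambda_*\in\Lambda$ with $\lambda_0\le\lambda_*\le2\lambda_0$.

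If $32\psi_H(\opt)\le8\,\opt_{\hel}$, let $p\in\Pi$ attain $\opt$. Otherwise let $p$ attain $\opt_{\hel}$. In both cases $\TV(P^p,P^\star)\le\lambda_*/8$. We will use the following consequence of \eqref{eq:b}:
\begin{equation}\label{eq:psi}
x\,b_\lambda\le4\psi_H(x)\qquad\text{whenever }0\le x\le\lambda .
\end{equation}

\paragraph{Moments under $P^\star$.}
Fix $q\in\Pi$ and $\lambda\in\Lambda$ with $\lambda\ge\lambda_*$. Write $T=T^\lambda_{pq}$, $\Gamma=\Gamma^\lambda_{pq}$ and $b=b_\lambda\le3/\lambda$. We claim that
\begin{equation}\label{eq:mom}
\E_{P^\star}T\le-\frac\Gamma2+\frac\lambda4,\qquad\E_{P^\star}T^2\le\frac{4\Gamma}\lambda+1 .
\end{equation}
In the first case $\lambda\ge32\psi_H(\opt)\ge\opt$, so \eqref{eq:psi} gives $b\,\opt\le\lambda/8$. By Lemma~\ref{lem:test},
\[
\E_{P^\star}T\le-\Gamma+2b\,\opt\le-\Gamma+\lambda/4,\qquad
\E_{P^\star}T^2\le2\Gamma/\lambda+b^2\,\opt\le2\Gamma/\lambda+3/8 .
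\]
In the second case $h:=\hel(P^p,P^\star)\le\lambda/8$. Let $\xi$ be the density of $P^p$ with respect to a common dominating measure, and write the density of $P^\star$ as $(\sqrt\xi+\zeta)^2$, so that $\int\zeta^2=h^2$. Expanding the square, and using the Cauchy--Schwarz inequality and Lemma~\ref{lem:test}, we get
\[
\E_{P^\star}T\le-\Gamma+2h\sqrt{2\Gamma/\lambda}+bh^2\le-\Gamma+\Big(\frac\Gamma2+\frac{4h^2}\lambda\Big)+\frac{3h^2}\lambda\le-\frac\Gamma2+\frac\lambda4 .
\]
Also $\E_{P^\star}T^2\le2\E_{P^p}T^2+2b^2h^2\le4\Gamma/\lambda+1$. This proves \eqref{eq:mom}.

\paragraph{Concentration.}
Bernstein's inequality states that the average of $n$ independent copies of a centered variable, with absolute value at most $c$ and variance at most $V$, exceeds $y$ with probability at most $\exp\{-ny^2/(2V+2cy/3)\}$. We apply it to $T-\E_{P^\star}T$ with $y=(\Gamma+\lambda)/4$. By \eqref{eq:b} and \eqref{eq:mom} we may take $c=6/\lambda$ and $V=16y/\lambda$. The exponent then equals $n\lambda y/36\ge n\lambda^2/144$. So, except with probability $e^{-n\lambda^2/144}$, the average of $T$ over the uncorrupted sample is at most $-\Gamma/4+\lambda/2$.

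The adversary changes this average by at most $2\kappa b$. By \eqref{eq:psi}, $2\kappa b\le8\psi_H(\kappa)\le\lambda/2$.

Now take a union bound over $q\in\Pi$ and $\lambda=2^k\lambda_*$, $k\ge0$. The total failure probability is at most $N\sum_{k\ge0}(\delta/2N)^{4^k}\le\delta$. On the remaining event,
\begin{equation}\label{eq:good}
\hat T^\lambda_{pq}\le-\tfrac14\Gamma^\lambda_{pq}+\lambda\qquad\text{for all }q\in\Pi\text{ and all }\lambda\in\Lambda\text{ with }\lambda\ge\lambda_* .
\end{equation}

\paragraph{Combining the bounds.}
By \eqref{eq:good}, $p$ is $\lambda_*$-acceptable. Hence $\lambda(\hat\pi)\le\lambda_*$, and $\hat\pi$ is $\lambda_*$-acceptable too. Antisymmetry and \eqref{eq:good} with $q=\hat\pi$ give
\[
\tfrac14\Gamma^{\lambda_*}_{p\hat\pi}-\lambda_*\le-\hat T^{\lambda_*}_{p\hat\pi}=\hat T^{\lambda_*}_{\hat\pi p}\le\lambda_* .
\]
Thus $\Gamma^{\lambda_*}_{p\hat\pi}\le8\lambda_*$, and Lemma~\ref{lem:test}(iii) yields $\TV(P^{\hat\pi},P^p)\le37\lambda_*$. By the triangle inequality, $\TV(P^{\hat\pi},P^\star)\le38\lambda_*\le76\lambda_0$. \qed

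\subsection{Proof of Theorem~\ref{thm:minimax}}

The upper bound is Theorem~\ref{thm:up} with $\kappa=0$, integrated over $\delta$. Theorem~\ref{thm:imp} gives $\mathcal R\ge\psi_H(\eta)/500$. It remains to show that $\mathcal R\gtrsim\min\{1,\sqrt{\log N/n}\}$, which follows from Assouad's standard argument \cite{Tsybakov}.

Let $D=\lfloor\log_2N\rfloor$ and $\varepsilon=\min\{1/2,\sqrt{D/(8n)}\}$. Let $s_1$ be uniform on $[D]$, and let the actions be $\pm1$. For $z\in\{\pm1\}^D$, let $\pi_z$ play $a$ in state $i$ at the first step with probability $(1+\varepsilon z_ia)/2$. All later states and actions are constant. We take $\Pi=\{\pi_z\}$ and $\pi^\star\in\Pi$, so that $\opt=0$.

Given $\hat\pi$, let $\hat z_i$ be its more likely first action in state $i$, with ties broken arbitrarily. Then
\[
\TV(P^{\hat\pi},P^{\pi_z})\ge\frac{\varepsilon}{2D}\sum_{i\le D}\mathbf 1\{\hat z_i\ne z_i\}.
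\]
If $z$ and $z'$ differ in one coordinate, the Kullback--Leibler divergence between the two samples is $\frac nD\varepsilon\log\frac{1+\varepsilon}{1-\varepsilon}\le4n\varepsilon^2/D\le1/2$. By Pinsker's inequality their total variation distance is at most $1/2$. For uniformly random $z$, each $\hat z_i$ is therefore wrong with probability at least $1/4$. Hence $\mathcal R\ge\varepsilon/8$. \qed

\section{Discussion}

For offline imitation learning with unknown dynamics, the optimal approximation factor in total variation has order $\min\{H,\log(e/\opt)\}$. The upper and lower bounds reflect one mechanism. The data determine a law on trajectories, and the learner must separate the policy's steps from the environment's. To first order this separation is a martingale transform, and such transforms lose a logarithm on $L_1$.

Two questions remain. We have not optimized constants, and the exact coefficient of $\eta\log(1/\eta)$ is unknown. Also, our rule examines every pair of candidates. Computational barriers are known in Hellinger distance \cite{Rohatgi}, and it would be useful to identify large policy classes for which the total variation rate can be attained in polynomial time.

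\appendix

\section{Additional Technical Results}\label{app:tech}

\subsection{Proof of Lemma~\ref{lem:stop}}

Say that step $t$ is \emph{reached} if the outcome has index at least $t$.

\paragraph{Proof of Claim (1):}
Under $O_1(\mu_1)$, step $t$ is reached with probability $w_t$, the outcome $\Stop_t$ has mass $w_t/2$, and $\End_t$ has mass $w_t/4$ for $t<L$. Under the mixture, step $t$ is therefore reached with probability $\bar w_t$. Given that it is reached, $\Stop_t$ has probability $(1-\alpha)w_t/(2\bar w_t)=y_t^{(2)}$. Given that it is reached and $\Stop_t$ does not occur, $\End_t$ has probability
\[
\frac{(1-\alpha)w_t/4}{(1-\alpha)w_t/2+\alpha}=e_t^{(2)}\qquad(t<L),
\]
and probability $1$ for $t=L$. These conditional probabilities determine the law, and they are those of $O_2(\mu_2)$.

\paragraph{Proof of Claim (2):}
Since $\alpha\le w_t/4$ and $\alpha\le1/4$, we have $w_t\le\bar w_t\le2w_t$. This gives
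\begin{equation}\label{eq:haz}
\frac14\le e_t^{(2)}\le e_t^{(1)},\qquad
\frac{\alpha}{4w_t}\le y_t^{(1)}-y_t^{(2)}=\frac{\alpha}{2\bar w_t}\le\frac{\alpha}{2w_t}.
\end{equation}
Let $y_t$ be the hazards of $\mu$, with $y_t=0$ if $\mu(U\ge t)=0$. Under $O_j(\mu)$, step $t$ is reached with probability $\rho_t^{(j)}=\mu(U\ge t)\prod_{k<t}(1-e_k^{(j)})$. The outcomes $\Stop_t$ and $\End_t$ have masses $\rho_t^{(j)}y_t$ and $\rho_t^{(j)}(1-y_t)e_t^{(j)}$. Hence
\[
(1-y_t^{(j)})\,O_j(\mu)(\Stop_t)-\frac{y_t^{(j)}}{e_t^{(j)}}\,O_j(\mu)(\End_t)=\rho_t^{(j)}\big(y_t-y_t^{(j)}\big).
\]
The left side vanishes for $\mu=\mu_j$, and its two coefficients are at most $2$ in absolute value. Subtracting the identity for $\mu_j$ and summing over $t$, we obtain
\[
\sum_{t\le L}\rho_t^{(j)}\big|y_t-y_t^{(j)}\big|\le2\,\|O_j(\mu)-O_j(\mu_j)\|_1=4\Delta_j .
\]
By \eqref{eq:haz}, $\rho_t^{(2)}\ge\rho_t^{(1)}$. Also $\rho_t^{(1)}\ge w_t-\Delta_1$, because step $t$ is reached with probability $w_t$ under $O_1(\mu_1)$. The triangle inequality and \eqref{eq:haz} now give
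\[
4(\Delta_1+\Delta_2)\ge\sum_{t\le L}(w_t-\Delta_1)\big(y_t^{(1)}-y_t^{(2)}\big)\ge\frac{\alpha L}4-\Delta_1\frac\alpha2\sum_{t\le L}4^{t-1}\ge\frac{\alpha L}4-\frac{\Delta_1}6 ,
\]
where the last step uses $\alpha\le4^{-L}$. Thus $5(\Delta_1+\Delta_2)\ge\alpha L/4$. \qed

\subsection{Proof of Lemma~\ref{lem:path}}

Write $\theta,S,g$ for the values at time $t-1$, and $d=d_t$. Then $g_t^2=g^2+2\theta d+2d^2$.

If $|d|\le S$, then $S_t\le\sqrt2S\le\sqrt2g$. Concavity of the square root gives
\[
g_t-g-\frac{\theta d}g\le\frac{d^2}g\le\frac{\sqrt2\,d^2}{S_t}.
\]

If $|d|>S$, then $S_t\le\sqrt2|d|$. Since $0\le S_t-S\le|d|$, the triangle inequality in $\mathbb R^2$ gives $g_t-g\le\sqrt2|d|$. As $|\theta|\le g$,
\[
g_t-g-\frac{\theta d}g\le(1+\sqrt2)|d|\le\frac{(2+\sqrt2)\,d^2}{S_t}\le\frac{4d^2}{S_t}.
\]
This covers both cases. \qed

\section{Proofs of Section 5}\label{app:ex}

\begin{proof}[Proof of Corollary~\ref{cor:huber}]
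For the upper bound, apply Theorem~\ref{thm:up} with $P^\star=(1-\alpha)P^{\pi^\star}+\alpha Q$ and $\kappa=0$. Here $\opt\le\TV(P^\star,P^{\pi^\star})\le\alpha$, and the claim follows from the triangle inequality.

For the lower bound, use the construction of Section~\ref{sec:pf-imp} with $\eta=2\alpha$, states $\{1,\dagger\}$, and random transitions. In environment $j$, the action $\Go$ at step $t\le L$ leads to $\dagger$ with probability $e_t^{(j)}$, and the expert is $p^{(j)}$. For $j=1$ let $Q$ be the point mass at the demonstration with outcome $\End_L$. For $j=2$ let $Q=P^{\pi^\star}$. By Lemma~\ref{lem:stop}, the data have the same law in both cases.

Hence the law $\mu$ of the learner's stopping time, averaged over the data, is also the same in both cases. The outcome is a function of the trajectory and $\TV$ is convex, so the expected loss in environment $j$ is at least $\Delta_j$. By Lemma~\ref{lem:stop} and \eqref{eq:L},
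\[
\max_j\Delta_j\ge\alpha L/40\ge\psi_H(2\alpha)/320\ge\psi_H(\alpha)/320 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:soft}]
At every history, $\pi_{\beta',t}\ge e^{-2\|\beta-\beta'\|_2}\pi_{\beta,t}$. The two action distributions are thus within total variation distance $2\|\beta-\beta'\|_2$. Coupling the steps one at a time gives $\TV(P^{\pi_\beta},P^{\pi_{\beta'}})\le2H\|\beta-\beta'\|_2$ in every environment.

Take a $1/(2Hn)$-net of the parameter ball with at most $(1+4BHn)^d$ points. For the corresponding subclass, $\opt\le\min\{1,\eta+1/n\}$. Since $\psi_H$ is concave and nondecreasing with $\psi_H(0)=0$,
\[
\psi_H(\opt)\le\psi_H(\eta)+\frac{\log(en)}n\le\psi_H(\eta)+\frac2{\sqrt n}.
\]
The result follows from Theorem~\ref{thm:up}, integrated over $\delta$.
\end{proof}

\end{document}
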